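# $C_2$-equivariant stable stems and the cokernel of $J$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short computation of the 2-primary $C_2$-equivariant stable homotopy groups $\pi_{s,c}$ for $0\le s\le25$ and $-1\le c\le7$, and of their forgetful maps. These were first computed by Guillou and Isaksen. We split off the $v_1$-periodic summand and compute the rest with one spectral sequence, whose input is the classical cokernel of $J$ through stem 26.

## 1. Introduction

The bigraded homotopy groups of the $C_2$-equivariant sphere lie between two copies of the classical stable stems, through the forgetful map and geometric fixed points. Guillou and Isaksen [GI] computed them through stem 25 in nine coweights. Their route passes through $\mathbb C$-motivic and $\mathbb R$-motivic calculations, a Bockstein spectral sequence for the negative cone, and the equivariant Adams spectral sequence. Our aim is to reach the same groups directly from the classical stems. The tables are in Section 7.

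**Theorem 1.1.** *Let $0\le s\le25$ and $-1\le c\le7$, and complete at 2. Let $U\colon\pi_{s,c}\to\pi_s$ be the forgetful map.*

1. *If $s\le c$, then $\pi_{s,c}\cong\pi_c\oplus\pi_c(P_{c-s})$, as in Table 1.*
2. *$\pi_{0,-1}=\pi_{1,-1}=0$, and $\pi_{1,0}=\mathbb Z_2$ maps onto $\pi_1$.*
3. *In all other cases $\pi_{s,c}\cong J_{s,c}\oplus C_{s,c}$, compatibly with $U$. Table 2 gives $J_{s,c}$ and its image under $U$. Table 4 gives $C_{s,c}$. Table 3 gives generators of $C_{s,c}$, their images under $U$, and the action of $\rho$.*

Three observations keep the proof short.

* In positive weight and nonnegative coweight, $\pi_{s,c}$ is the stable cohomotopy of a *space*. Sullivan's splitting therefore removes the image of $J$, and with it most of the long differentials.
* In what remains, nearly every class is a product of a few basic ones. One complex with four cells supplies most of the differentials that the Leibniz rule does not.
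* The Segal conjecture counts the survivors. So we never need the target of a differential that leaves our range.

### 1.1. Related work

The relation with stunted projective spaces goes back to Landweber [La]. Araki and Iriye [AI, Ir] used it to compute through stem 13, and Hou and Zhang [HZ] used its analogue for $C_3$. Our spectral sequence is an Atiyah–Hirzebruch spectral sequence [Ma]. It is the homotopical $\rho$-Bockstein spectral sequence that [GI] proposes for further study.

Many of our differentials are periodic translates of differentials familiar from the stable EHP sequence [M1, Be]. We claim no novelty for them, but we prove them here. The equivariant $J$-homomorphism was studied by Minami [Mi], and the $K(1)$-local calculation that we quote is due to Mahowald [M2] and Balderrama [Ba].

### 1.2. Scope

We obtain the groups, the forgetful map and the action of $\rho$. Since $\mathsf h$ is transfer composed with $U$, we also obtain its action. We do not recover the Adams filtrations of [GI], or its complete list of multiplications by the equivariant Hopf map. No result of [GI] is used, and our tables have not been compared dot by dot with its charts.

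### 1.3. Outline

Sections 2 and 3 give notation and classical input. Section 4 removes the image of $J$. Section 5 finds the differentials, and Section 6 solves the extension problems.

## 2. Notation

We grade by stem $s$ and coweight $c$, as in [GI]. The *weight* is $w=s-c$.

1. $\pi_s$ is the classical stem. Its elements also denote equivariant classes of weight 0.
2. $\rho\in\pi_{-1,0}$ is the Euler class, and $\operatorname{tr}\colon\pi_s\to\pi_{s,c}$ is the transfer.
3. $\eta',\nu',\sigma'$ are the equivariant Hopf maps. They have weights $1,2,4$ and forget to $\eta,\nu,\sigma$.
4. $\mathsf h=\operatorname{tr}(1)=2+\rho\eta'$ in $\pi_{0,0}$.
5. $P_w$ is the stunted projective spectrum with cells in dimensions $\ge w$, and $P_w^n$ is its $n$-skeleton.
6. $j$ is the fiber of $\psi^3-1\colon ko\to bspin$, and $C$ is the fiber of $S\to j$. We put $C_s=\pi_sC$.

Frobenius reciprocity gives $z\cdot\operatorname{tr}x=\pm\operatorname{tr}(Uz\cdot x)$. In particular,
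$$2z=\operatorname{tr}(Uz)-\rho\eta'z.\tag{2.1}$$

## 3. Background

### 3.1. The Bockstein spectral sequence

For a spectrum $E$, put $E_{s,c}=[\Sigma^cP_w,E]$. Lin's theorem [Lin] identifies $S_{s,c}$ with $\pi_{s,c}$. The cofiber sequences $S^w\to P_w\to P_{w+1}$ give an exact couple
$$E_{s+1,c}\xrightarrow{\rho}E_{s,c}\xrightarrow{U}\pi_sE\xrightarrow{\operatorname{tr}}E_{s,c-1}\xrightarrow{\rho}E_{s-1,c-1}.$$

Write $x[w]$ for $x\in\pi_sE$ in weight $w$. The formula $d_rx[w]=y[w+r]$ means that $\operatorname{tr}x=\rho^{r-1}z$ for some $z$ with $Uz=y$. So $d_r$ lowers coweight by 1 and raises stem by $r-1$. The permanent cycles are the image of $U$.

This spectral sequence is a module over the one for the sphere. With $\tau=1[-1]$, the classes $\tau,\tau^2,\tau^4,\tau^8$ support $d_1,d_2,d_4,d_8$, hitting $2,\eta,\nu,\sigma$. Thus $d_r$ is 4-periodic in $w$ for $r\le3$, and 8-periodic for $r\le7$.

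For $r=2,4,8$, and in each weight divisible by $2r$, we obtain a class $u_r$ with
$$Uu_r=\eta,\nu,\sigma\text{ respectively},\qquad \rho^{r-1}u_r=\operatorname{tr}1.$$
The weight of $u_r$ will be determined by context.

### 3.2. Bars

Fix $c$ and consider weights $\ge1$. A *survivor* is a permanent cycle that is not hit from weight $\ge1$.

* A differential from $x$ in coweight $c+1$ to $y$ gives a *bar* $x\to y$ in coweight $c$. It occupies stems $|x|$ through $|y|$. Its generator $[x]$ satisfies $U[x]=y$ and $\rho^{|y|-|x|}[x]=\operatorname{tr}x$.
* If $|y|>25$, we instead take $[x]$ in stem 25, with $\rho^{25-|x|}[x]=\operatorname{tr}x$.
* A survivor $y$ gives a bar occupying stems $c+1$ through $|y|$. Its generator $\{y\}$ satisfies $U\{y\}=y$.

By exactness, every element of $C_{s,c}$ is uniquely a sum of distinct $\rho$-multiples of generators of bars occupying $s$. So the bars describe $\rho$, $U$ and $\operatorname{tr}$. The doubles of the generators then determine the groups. Convergence is automatic, since each $C_s$ is finite.

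### 3.3. The classical stems

We quote the following from [T, MT, Mim, Is]. Through stem 26, $C_*$ has these generators. Each has order 2 unless marked $(8)$.

| stem | 6 | 8 | 9 | 14 | 15 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|
| | $\nu^2$ | $\bar\nu$ | $\nu^3$ | $\sigma^2,\kappa$ | $\eta\kappa$ | $\eta_4$ | $\eta\eta_4,\nu\kappa$ | $\nu_4\,(8)$ |

| stem | 19 | 20 | 21 | 22 | 23 | 24 | 26 |
|---|---|---|---|---|---|---|---|
| | $\bar\sigma$ | $\bar\kappa\,(8)$ | $\eta\bar\kappa,\sigma^3$ | $\eta^2\bar\kappa,\nu\bar\sigma$ | $\nu\bar\kappa\,(8),\sigma\eta_4$ | $\eta\sigma\eta_4$ | $\nu^2\bar\kappa$ |

We have $\bar\nu=\epsilon+\eta\sigma$, $\sigma\kappa=0$, and
$$\eta\bar\nu=\nu^3,\quad\eta^2\eta_4=4\nu_4,\quad\eta^3\bar\kappa=4\nu\bar\kappa,\quad\nu^2\kappa=4\bar\kappa,\quad\nu\nu_4=\sigma^3.$$
Other products with $\eta$ or $\nu$ vanish, unless visible in the names.

Up to odd multiples and $v_1$-periodic elements, we have the Toda brackets
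$$\bar\nu\in\langle\nu^2,2,\eta\rangle,\quad\eta_4\in\langle\sigma^2,2,\eta\rangle,\quad\nu\kappa\in\langle\eta\kappa,\eta,2\rangle,\quad\nu^2\bar\kappa\in\langle\eta\sigma\eta_4,\eta,2\rangle,\tag{3.1}$$
$$\eta\kappa\in\langle\epsilon,2,\nu^2\rangle,\quad\bar\kappa\in\langle\kappa,2,\eta,\nu\rangle,\quad\nu_4\in\langle\sigma,2\sigma,\nu\rangle,\quad\bar\sigma\in\langle\sigma^2,\eta,\nu\rangle.\tag{3.2}$$
Also $\langle\sigma^2,2,\epsilon\rangle$ contains $\sigma\eta_4$ modulo multiples of $\nu\bar\kappa$. This bracket and the last one in (3.1) follow from Moss's theorem [Mo]: they are detected by $h_4c_0$ and by $h_4Ph_2=h_2^2g$.

Shuffling, the Jacobi identity and $\pi_{12}=0$ give
$$\eta\kappa\in\langle\bar\nu,2,\nu^2\rangle,\qquad\eta\kappa\in\langle\bar\nu,\nu,2\nu\rangle,\qquad\bar\sigma\in\langle\eta\sigma,\sigma,\nu\rangle\subset\langle\eta,\sigma^2,\nu\rangle.\tag{3.3}$$

For $y=\nu^2,\sigma^2,\sigma^3,\eta\kappa,\eta\sigma\eta_4$, put $y^+=\bar\nu,\eta_4,\sigma\eta_4,\nu\kappa,\nu^2\bar\kappa$ respectively. By (3.1), one of $\langle y,2,\eta\rangle$ and $\langle y,\eta,2\rangle$ contains $y^+$. The other contains 0, by shuffling with $\langle\eta,2,\eta\rangle=\pm2\nu$ or $\langle\nu,\eta,2\rangle=0$. The Jacobi identity then gives
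$$y^+\in\langle2,y,\eta\rangle.\tag{3.4}$$
Finally, $\nu x\in\langle\eta,x,\eta\rangle$ up to an odd multiple when $\eta x=0$.

## 4. The image of $J$

For $w\le0$, the tom Dieck splitting gives $\pi_{s,c}\cong\pi_c\oplus\pi_c(P_{-w})$. Table 1 lists the classical groups $\pi_c(P_n)$ for $c\le7$ [HM, Liu]. Here $\pi_s$ is cyclic, so the exact couple determines the image of $U$ from the orders of the groups. This proves Theorem 1.1(1).

Every element of weight 0 is a permanent cycle. Hence
$$\pi_{c+1,c}\cong\pi_c\oplus\pi_c(P_1).\tag{4.1}$$
Together with $U\eta'=\eta$, this gives Theorem 1.1(2).

We quote the following calculation in $K$-theory.

**Proposition 4.1** ([M2, Ba]). *For $s\ge2$, $s>c$ and $0\le c\le7$, the group $j_{s,c}$ and its image under $U$ are as in Table 2. Also $j_{9,8}=\mathbb Z/2$. In the spectral sequence for $j$, the only differentials from coweight 0 and positive weight are $d_1$'s, and $d_7\eta^2[6]\neq0$.*

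For $s\ge2$ these are the $K(1)$-local groups, computed from $\psi^3-1$ on $KO^*P_w$. For example, when $s\equiv c\equiv3\pmod4$, the group is the cokernel of
$$\begin{pmatrix}a-1&(b-a)/2\\0&b-1\end{pmatrix},\qquad a=3^{(c+1)/2},\quad b=3^{(s+1)/2}.$$

Sullivan's splitting [May] says that $\Omega^\infty_0S\to\Omega_0^\infty j$ has a 2-local section, compatible with the $J$-homomorphism. Fix one. It splits $\pi_s$ as $J_s\oplus C_s$.

**Proposition 4.2.** *Let $w\ge1$ and $c\ge-1$. Then $C_{s,c}$ is a subgroup of $\pi_{s,c}$. For $s\ge2$ it has a complement $J_{s,c}$ compatible with $U$, where $J_{s,c}\cong j_{s,c}$ for $c\ge0$ and $J_{s,-1}=\operatorname{tr}J_s$. For $c\ge1$ the splitting commutes with $\rho$, $\eta'$ and $\operatorname{tr}$.*

*Proof.* For $c\ge0$, $\Sigma^cP_w$ is a connected space, so the section shows that $\pi_{s,c}\to j_{s,c}$ is onto. This gives the first claim.

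For $c\ge1$ the space is a suspension, so the section is additive. The operations $U,\rho,\eta',\operatorname{tr}$ are induced by maps of spaces, so they commute with it.

For $c=0$, we must lift the torsion of $j_{s,0}$. It is generated by multiples of classes $u_2x$, with $x$ in the image of $J$. These have order 2 already in the sphere, because $\operatorname{tr}\eta=\rho\eta'u_2$ gives $2u_2=0$ by (2.1).

For $c=-1$, (4.1) shows that $\rho^s$ kills $\pi_{s,-1}$. By Proposition 4.1, the image of $\pi_{s,-1}$ in $j_{s,-1}$ then consists of transfers. The subgroup $\operatorname{tr}J_s$ maps isomorphically onto these, by the section in coweight 0. ∎

From now on the spectral sequence is the one for $C$, unless we say otherwise.

**Lemma 4.3.** *In coweights $-1,0,\dots,8$, the numbers of survivors are*
$$0,\ 0,\ 0,\ 1,\ 3,\ 1,\ 0,\ 2,\ 5,\ 4.$$

*Proof.* The number is $\log_2|C_{c+1,c}|$. For $c=1,\dots,8$, the groups $\pi_c(P_1)$ are
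$$\mathbb Z/2,\ \mathbb Z/2,\ \mathbb Z/8,\ \mathbb Z/2,\ 0,\ \mathbb Z/2,\ \mathbb Z/16\oplus\mathbb Z/2,\ (\mathbb Z/2)^3$$
by [Liu]. Divide the order in (4.1) by that of $j_{c+1,c}$. For $c\le0$, we have $\pi_{0,-1}=0$, and $\pi_{1,0}=\mathbb Z_2\{\eta'\}$ injects into $K$-theory. ∎

## 5. Bockstein differentials

### 5.1. Two small complexes

Let $Q=S^1\cup_2e^2\cup_\eta e^4$.

**Lemma 5.1.** *There is a map $g\colon P_1^8\to Q\cup e^8$ of odd degree on the cells $1,2,4,8$. The 8-cell attaches to the 4-cell by an odd multiple of $\nu$.*

*Proof.* Since $P_1^3\simeq P_1^2\vee S^3$, collapsing $S^3$ gives $P_1^4\to Q$. The homotopy of the Moore spectrum shows that $\pi_5Q=\pi_6Q=0$. It also shows that the torsion of $\pi_4Q$ is $\mathbb Z/2$, generated by $\nu$ on the bottom cell.

The obstruction on the 5-cell is torsion, because $\pi_4P_1^4$ is finite. It vanishes because $Sq^4$ is zero on $H^1P_1$. So the map extends over $P_1^7$. Attach the 8-cell along the image of its attaching map. The last claim holds because $Sq^4$ is nonzero on $H^4P_1$. ∎

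**Corollary 5.2.**

1. *$d_3x[1]\in\langle x,2,\eta\rangle$ and $d_3x[3]\in\langle x,\eta,2\rangle$.*
2. *$d_6\sigma^2[2]=\bar\sigma[8]$.*
3. *$d_7\bar\nu[1]=\kappa[8]$ and $d_7\kappa[1]=\bar\kappa[8]$.*
4. *$\nu^3[7]$ supports a nonzero differential of length at most 7.*

*In (2) and (3) the sources survive to the stated page.*

*Proof.* Pull back along $g$, or along its dual, which maps to a suspension of $P_7^{14}$. This gives (1). Collapsing the bottom cell and using (3.2) gives (2).

For (3), both $x=\bar\nu$ and $x=\kappa$ extend over $Q$. Let $o$ be the obstruction on the 8-cell. The attaching map composed with $\eta$ lifts to the 2-skeleton, with projection $\langle\eta,\nu,\eta\rangle=\nu^2$. So $\eta o\in\langle x,2,\nu^2\rangle$.

For $x=\kappa$, this bracket has no indeterminacy, and it contains $\eta\bar\kappa$ by (3.2). For $x=\bar\nu$ it is $\eta\kappa$, so $o\equiv\kappa$ modulo $\sigma^2$. The extension of $\bar\nu$ has Adams filtration at least 2, since stems 8, 9 and 11 have nothing below that filtration. So $o$ has filtration at least 3, and $o=\kappa$.

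For (4), the dual complex is a suspension of $S^0\cup_\nu e^4\cup_\eta e^6\cup_2e^7$. The class $\bar\nu$ extends over its 6-skeleton, since $C_{11}=C_{13}=0$. Let $o$ be the obstruction on the top cell. The same argument, with $\langle\eta,2,\eta\rangle=\pm2\nu$, gives $\eta o\in\langle\bar\nu,\nu,2\nu\rangle=\{\eta\kappa\}$.

Every extension of $\nu^3=\eta\bar\nu$ has obstruction $\eta o$, because $C_{13}=0=2C_{15}$. So $\nu^3$ does not extend over $P_7^{14}$. ∎

**Lemma 5.3.** *Let $y$ be one of the five classes in (3.4), and let $w\equiv2,3\pmod4$. The following hold modulo $2C_*+\eta C_*$ in the value $y^+$.*

1. *If $z$ has weight $w$ and $Uz=y$, then $2z=\rho^2z'$ with $Uz'=y^+$.*
2. *If $\rho^2z$ is the transfer of $y[w]$, then $2z=\operatorname{tr}y^+$.*

*Proof.* Let $z_0$ extend $y$ over $P_w^{w+2}$. Since $2y=\eta y=0$, the class $2z_0$ comes from the top cell. That cell attaches to the bottom cell by $\eta$, so the class on it lies in $\langle2,y,\eta\rangle$. When $w\equiv2$, a component $y'$ on the middle cell adds only $\langle2,y',2\rangle\ni\eta y'$.

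For (1), take $z_0$ to be the restriction of $z$. For (2), write $z$ as the image of such a $z_0$ under the connecting map. ∎

### 5.2. Some permanent cycles

The differential $d_1$ is multiplication by 2 in odd weights. The differential $d_2$ is multiplication by $\eta$ in weights $2,3\pmod4$, and is zero otherwise.

The norms of $\nu$ and $\sigma$ show that $\nu^2[3]$ and $\sigma^2[7]$ are permanent cycles. By Lemma 5.3(1), so are $\bar\nu[5]$ and $\eta_4[9]$.

**Lemma 5.4.** *The groups $\pi_{4,1}$, $\pi_{10,4}$, $\pi_{12,5}$ vanish, and $\rho^2\nu'^2$ generates $\pi_{4,2}$. Moreover*
$$\pi_{12,6}=\rho^2\pi_{14,6},\qquad C_{10,6}=\rho^4\pi_{14,6},\qquad\rho^2\pi_{15,6}=0,$$
*and $U$ is injective on $\pi_{15,6}$.*

*Proof.* The $J$-summands vanish in these degrees, as does $J_{14,6}$. By Lemma 4.3, the survivors in coweights 1, 2, 4, 5, 6 are $\nu^2[4]$, $\nu^2[2]$, $\nu^3[3]$ and $\sigma^2[8]$. The relevant differentials are as follows.

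* From coweight 5, only $\nu^2\to\bar\nu$ and $\bar\nu\to\nu^3$ start in stems $\le10$.
* From coweight 6, only $\bar\nu\to\nu^3$ starts in stems $\le12$.
* From coweight 7, only $\bar\nu\to\kappa$ and $\kappa\to\eta\kappa$ start in stems $\le15$.

The other classes in those stems are boundaries, or the permanent cycles $\nu\cdot\nu^2[3]$, $\nu^2\nu'$ and $\sigma^2[7]$. ∎

Consequently $\eta'\nu'=\sigma'\nu'=\eta'\sigma'^2=0$, and $\sigma'^2\in C_{14,6}$. Take $u_2$ of weight 0. Then $u_2\nu'=0$, since it is $\rho$-torsion while $\nu'^2$ has geometric fixed points $\eta^2$.

We also have $u_2\sigma'^2=0$. Indeed, four copies of the line bundle on $\mathbb RP^2$ are trivial. So the power operation on $\sigma'$ extends $\sigma'^2$ over a suspension of $P_3^5$, which gives $\eta\sigma'^2=0$. The difference $u_2-\eta$ lies in $\rho\pi_{2,1}$. The group $\pi_{2,1}$ is generated by $\eta\eta'$ and $\rho\nu'$, and both kill $\sigma'^2$.

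**Lemma 5.5.** *Let $u_r$ have weight 0, and suppose $u_rz=\eta'z=0$. Then there is a class $z^\sharp$, of weight $r$ less than $z$, with*
$$Uz^\sharp=Uz,\qquad\eta'z^\sharp=\rho^rz',\qquad Uz'\in\langle Uu_r,Uz,\eta\rangle.$$

*Proof.* The class $u_r$ is the boundary of $\tau^r$ in the cofiber of $\rho^r$. So $\tau^rz$ lifts to some $z^\sharp\in\langle\rho^r,u_r,z\rangle$. Now shuffle with $\eta'$. ∎

**Proposition 5.6.** *There are classes $\theta,\phi,s_9,s_{10},s_{11}$ in $C_{*,*}$ representing $\sigma^2[6]$, $\nu_4[10]$, $\bar\sigma[9]$, $\bar\sigma[10]$, $\bar\sigma[11]$. The classes $\phi,s_{10},s_{11}$ are killed by $\eta'$. Also $\eta's_9=\rho^2t$, with $Ut\equiv\nu\bar\sigma$ modulo $\eta^2\bar\kappa$.*

*Proof.* Put $\theta=(\sigma'^2)^\sharp$, with $r=2$. We have $\mathsf h\sigma'^2=\operatorname{tr}\sigma^2=0$, because $\sigma^2[7]$ is a permanent cycle. Choose
$$\phi\in\langle\sigma',\mathsf h\sigma',\nu'\rangle,\qquad s_{10}\in\langle u_2\sigma',\sigma',\nu'\rangle,\qquad s_{11}\in\langle\eta'\sigma',\sigma',\nu'\rangle.$$
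Their underlying classes are given by (3.2) and (3.3). Shuffling with $\eta'$ produces multiples of brackets in $\pi_{12,5}=0$. Similarly
$$s_{11}u_2\in\sigma'\eta'\pi_{12,6}\subset\sigma'\rho^2\pi_{15,6}=0.$$
Put $s_9=s_{11}^\sharp$. Finally, project to $C_{*,*}$ by Proposition 4.2. ∎

### 5.3. The differentials $d_3$ and $d_4$

**Proposition 5.7.** *In stems at most 24, the nonzero $d_3$'s are $y[w]\mapsto y^+[w+3]$. Here $w\equiv1\pmod4$ for $y=\nu^2,\sigma^2,\sigma^3$, and $w\equiv3\pmod4$ for $y=\eta\kappa,\eta\sigma\eta_4$. The differential $d_4$ is multiplication by $\nu$ in weights $4,5,6,7\pmod8$, and is zero otherwise.*

*Proof.* The five $d_3$'s follow from Corollary 5.2(1). Every other class on the $E_3$-page is a power of $\tau^4$ times a product of classical elements and the classes
$$\eta',\ \nu',\ \nu^2[3],\ \sigma^2[6],\ \sigma^2[7],\ \eta_4[9],\ \nu_4[10],\ \bar\sigma[9],\ \bar\sigma[10],\ \bar\sigma[11],\ \bar\nu[1],\ \kappa[1].$$
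For example, $4\bar\kappa[3]=\nu\nu'\kappa[1]$ and $4\nu_4[11]=\eta'^2\eta_4[9]$.

All of these factors survive to $E_7$. The products can be taken in weights $0,1,2,3\pmod8$, except for $\sigma^2$ and $\sigma^3$, which $\nu$ kills. Apply the Leibniz rule. ∎

In stems at most 24, the $E_5$-page is therefore the following.

| $c\bmod8$ | classes |
|---|---|
| 0 | $\sigma^2,\nu_4,\bar\sigma,\eta\bar\kappa,\eta^2\bar\kappa,\nu\bar\sigma,4\nu\bar\kappa$ |
| 1 | $\eta\kappa,\bar\sigma,\sigma^3,\nu\bar\sigma,\nu\bar\kappa$ |
| 2 | $\nu^2,\nu^3,\sigma^2,\nu_4,\bar\sigma,\sigma^3,\nu\bar\sigma,\sigma\eta_4,\eta\sigma\eta_4$ |
| 3 | $\nu^2,\bar\nu,\nu^3,\sigma^2,\eta_4,\eta\eta_4,4\nu_4,\bar\sigma$ |
| 4 | $\nu^2,\sigma^2,\bar\kappa,\eta\bar\kappa,\eta^2\bar\kappa$ |
| 5 | $\kappa,\eta\kappa,\nu\kappa,\nu\bar\kappa$ |
| 6 | $\nu^2,\sigma^2,\kappa,\nu\kappa,\sigma^3,\sigma\eta_4,\eta\sigma\eta_4$ |
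| 7 | $\bar\nu,\sigma^2,\eta_4,\eta\eta_4,4\nu_4,4\bar\kappa,\sigma^3,\nu\bar\sigma$ |

### 5.4. Higher differentials

**Theorem 5.8.** *Table 3 lists all bars in coweights $-1$ through 7 that start in stems at most 25.*

*Proof.* It remains to treat the $E_5$-page in coweights 0 through 8.

Corollary 5.2 and periodicity give
$$\bar\nu[1]\to\kappa[8],\qquad\kappa[9]\to\bar\kappa[16],\qquad\sigma^2[10]\to\bar\sigma[16],\qquad\nu^3[7]\to\eta\kappa[14].$$
The first three targets cannot be hit earlier. The only candidate source is $\eta\kappa[10]=\eta'\kappa[9]$, which survives to $E_7$. The fourth target is the only one available.

Consider $[\kappa]\in C_{20,4}$. The class $\eta'^2[\kappa]$ forgets to $\eta^2\bar\kappa$, and $\rho^6\eta'^2[\kappa]=\operatorname{tr}(\eta^2\kappa)=0$. So $\eta^2\bar\kappa[18]$ is hit by a differential of length at most 6. Its source must be $\nu\kappa[12]$.

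Multiplying $d_7\kappa[9]$ by $\eta'$ and by $\nu'$ gives $\eta\kappa[10]\to\eta\bar\kappa[17]$ and $\nu\kappa[11]\to\nu\bar\kappa[18]$. The classes $\sigma^2[12]=\tau^{-8}\sigma\sigma'$ and $\sigma^2[14]=\tau^{-8}\theta$ hit $\sigma^3$ by $d_8$. Lemma 5.9 below treats the four remaining sources in coweight 3.

The survivors in Table 3 are permanent cycles by Section 5.2. So are $\nu^3[1],\sigma^2[6],\nu_4[10],\bar\sigma[11]$ in coweight 8. None is hit, because every possible source has been accounted for. In coweight 9, note that $\eta\kappa[6]$ is a boundary by periodicity and that $\bar\sigma[10]$ is a permanent cycle. By Lemma 4.3 there are no other survivors.

Among the classes not yet accounted for, those of stem at most 20 are $\nu_4[18]$, $\bar\sigma[17]$, $\bar\sigma[18]$, $\bar\sigma[19]$ and $4\bar\kappa[13]$. The first four are $\tau^{-8}$ times permanent cycles, so they survive to $E_8$. The last is $\nu'^2\kappa[9]$, so it survives to $E_7$.

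Hence any differential on a remaining class lands in stem at least 25, and $C_{25}=0$. So the remaining classes are not hit. They are not survivors either, so each supports a differential that lands beyond stem 25. ∎

**Lemma 5.9.** *(Coweight 3.) There are differentials*
$$\sigma^2[11]\to\nu_4[16],\quad\eta_4[13]\to\sigma^3[19],\quad\eta\eta_4[14]\to\sigma\eta_4[21],\quad4\nu_4[15]\to\eta\sigma\eta_4[22].$$

*Proof.* Take $u_4$ of weight 8. The bracket $\langle\sigma',\mathsf h\sigma',u_4\rangle$ shows that $\nu_4[16]$ is a permanent cycle. The only survivor in coweight 2 is $\nu^2[4]$. So $\nu_4[16]$ is hit, necessarily by $\sigma^2[11]$.

Next, work in the sphere. The class $\eta[5]=\tau^{-4}\eta'$ survives to $E_6$, since $\pi_4=\pi_5=0$. So $\eta^2[6]=\eta'\eta[5]$ survives to $E_7$, since $\eta\pi_6=0$. Proposition 4.1 then gives $X\in\pi_{8,-5}$ with $\rho^7X=0$ and $UX\in\{\epsilon,\eta\sigma\}$.

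We have $\mathsf hX=\operatorname{tr}UX=0$, because $\eta\sigma[12]$ and $\bar\nu[12]$ are boundaries. Choose $z\in\langle\sigma'^2,\mathsf h,X\rangle$. In either case $z$ represents $\sigma\eta_4[21]$. Also
$$\rho^7z\in\sigma'^2\langle\mathsf h,X,\rho^7\rangle\subset\sigma'^2\pi_{2,-4}.$$
The last group is zero. Its elements are $\rho$-power torsion since $\pi_{-4}=0$, while $1[3]$ supports $d_1$ and $\eta[4],\eta^2[5]$ are boundaries.

Thus $\sigma\eta_4[21]$ is hit by a differential of length at most 7. The source is not $4\nu_4[15]=\eta'^2\eta_4[13]$, since $\eta_4[13]$ survives to $E_6$ and $\eta\sigma^3=0$. So it is $\eta\eta_4[14]$. Multiplication by $\eta'$ gives the fourth differential.

If $\eta_4[13]$ survived to $E_7$, then $\sigma\eta_4[21]$ would be a multiple of $\eta'$ on that page. It is not, so $d_6\eta_4[13]=\sigma^3[19]$. ∎

## 6. Hidden extensions by 2

The bars of length one in each stem are spanned by the multiples of $\operatorname{tr}\nu_4$, $\operatorname{tr}\bar\kappa$ or $\operatorname{tr}\nu\bar\kappa$. Their doubles are therefore known. Throughout this section, we use that $\operatorname{tr}x=0$ whenever $x$ is a permanent cycle in the next coweight.

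**Theorem 6.1.** *The other generators can be chosen to have order 2, with the following exceptions. Signs are suppressed.*

| $c$ | relations |
|---|---|
| $-1,7$ | $2[\bar\kappa]=\operatorname{tr}\nu\bar\kappa+\rho^2[\eta\bar\kappa]$, $\ 2[\eta\bar\kappa]=[\eta^2\bar\kappa]$, $\ 2[\eta^2\bar\kappa]=[4\nu\bar\kappa]$ |
| $-1$ | $2[\sigma^2]=\operatorname{tr}\sigma^3$ |
| 1 | $2[\nu^3]\equiv\rho^2[\kappa]\bmod\rho^6[\sigma^2]$, $\ 2[\sigma^2]=\rho^4[\bar\sigma]$, $\ 2[\bar\sigma]=[\nu\bar\sigma]$ |
| 2 | $2[\sigma^2]=\operatorname{tr}\nu_4+\rho^3[\eta_4]$, $\ 2[\eta_4]=\rho^2[\eta\eta_4]$, $\ 2[\eta\eta_4]=\rho[4\nu_4]$, $\ 2[4\nu_4]=\rho[\nu\bar\kappa]$ |
| 3 | $2\{\nu^2\}=\rho^2\{\bar\nu\}$, $\ 2\{\bar\nu\}=\rho\{\nu^3\}$, $\ 2[\eta\kappa]=\operatorname{tr}\nu\kappa$, $\ 2[\nu_4]=\operatorname{tr}\sigma^3$ |
| 4 | $2\{\nu^2\}=\operatorname{tr}\nu^2$, $\ 2[\kappa]=\operatorname{tr}\bar\kappa+\rho[\eta\kappa]$, $\ 2[\eta\kappa]=\rho[\nu\kappa]$, $\ 2[\nu\kappa]=\rho[4\bar\kappa]$ |
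| 5 | $2[\nu\kappa]=\operatorname{tr}\nu\bar\kappa$, $\ 2[\sigma^3]=[\sigma\eta_4]$, $\ 2[\sigma\eta_4]=[\eta\sigma\eta_4]$ |
| 6 | $2[\nu^2]=\rho^5[\bar\nu]$ |
| 7 | $2\{\sigma^2\}=\rho^2\{\eta_4\}$, $\ 2\{\eta_4\}=\rho\{\eta\eta_4\}$, $\ 2\{\eta\eta_4\}=\rho\{4\nu_4\}$ |

*Proof.* Most generators fall into one of the following groups. The lemmas after this proof treat the rest.

*The $d_2$ bars.* For $x\to\eta x$, both terms on the right of (2.1) equal $\operatorname{tr}\eta x$. So $2[x]=0$.

*The $d_3$ bars.* For $y=\nu^2,\sigma^2$, extend $y$ over $P_1^3=P_1^2\vee S^3$ by zero on $S^3$. The extension has order 2 because $\eta y=0$. Its boundary is $[y]$. Take $[\sigma^3]=\sigma[\sigma^2]$. For $\eta\kappa$, Lemma 5.3(2) gives $2[\eta\kappa]=\operatorname{tr}\nu\kappa$, which is nonzero only in coweight 3.

*Bars that pass stem 25.* Since $C_{25}=0$, we have $2[x]=-\rho\eta'[x]$ and $U(\eta'[x])=0$. So $2[x]$ involves only bars that start after $|x|$ and reach stem 27. Moreover
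$$\rho^{24-|x|}\cdot2[x]=-\operatorname{tr}\eta x.\tag{6.1}$$
By Table 3, $2[x]=0$ for $x=\nu\bar\sigma,\nu\bar\kappa,4\nu\bar\kappa,\eta\sigma\eta_4$, and for $x=\sigma^3$ in coweight 6.

In coweights $-1$ and 7, the class $\eta'[\bar\kappa]$ is $\rho$-divisible, and $\rho^3\eta'[\bar\kappa]=\operatorname{tr}\eta\bar\kappa$. We may call it $\rho[\eta\bar\kappa]$. Then (2.1) and (6.1) give the first row of the table.

In coweight 5, Lemma 5.3(2) lets us take $[\sigma\eta_4]=2[\sigma^3]$. Then (6.1) lets us take $[\eta\sigma\eta_4]=2[\sigma\eta_4]$.

*Survivors.* Lemma 5.3(1) gives $2\{\nu^2\}$ in coweights 3 and 4, and $2\{\sigma^2\}$ in coweight 7. Take $\{\nu^3\}=\eta'\{\bar\nu\}$, $\{\eta\eta_4\}=\eta'\{\eta_4\}$ and $\{4\nu_4\}=\eta'^2\{\eta_4\}$. Then apply (2.1), using $C_{10,3}=C_{19,7}=0$. The survivors $\nu'^2$ and $\sigma'^2$ are killed by $\eta'$ and $\mathsf h$, hence by 2.

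*The bars on $\kappa$ in coweights 0 and 4.* Write $k_0$ and $k_4$ for their generators. Since $\rho C_{18,0}=0$, (2.1) gives $2k_0=\operatorname{tr}\nu\kappa=0$.

In coweight 4, take $[\eta\kappa],[\nu\kappa],[4\bar\kappa]$ to be $\eta'k_4,\eta'^2k_4,\eta'^3k_4$, and apply (2.1). The class $\eta'^4k_4$ forgets to zero, so it is killed by $\rho$, by Table 3.

*Products.* The following generators are killed by $\eta'$. For each of them, (2.1) gives $2z=\operatorname{tr}Uz$.

| $c$ | generators |
|---|---|
| $-1$ | $[\nu^2]=u_4\nu\nu'$, $\ [\nu_4]=u_8\phi$, $\ [\bar\sigma]=\rho u_8s_{11}$ |
| 0 | $[\bar\sigma]=\rho u_8s_{10}$ |
| 3 | $[\nu_4]=u_4\phi$, $\ [\bar\sigma]=u_4s_{11}$ |
| 4 | $[\bar\sigma]=u_4s_{10}$ |
| 5 | $[\nu\kappa]=\nu'k_4$ |
| 6 | $[4\bar\kappa]=\rho\nu'^2k_4$ |
| 7 | $[\nu^2]=u_4\nu\nu'$ |

Four more generators are multiples of classes of order 2. They are $[\kappa]=u_4\kappa$ and $[\nu\kappa]=\nu'k_0$ in coweight 1, $[\nu\kappa]=\nu k_0$ in coweight 3, and $[\bar\sigma]=u_4\bar\sigma$ in coweight 6.

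*Coweight 6.* Lemma 5.3(2) gives $2\rho[\nu^2]=\operatorname{tr}\bar\nu$, and $\rho$ is injective on $C_{9,6}$. This gives $2[\nu^2]$. By Lemma 5.4, $\eta'[\bar\nu]=[\kappa]$. So (2.1) gives $2[\bar\nu]=0$. ∎

**Lemma 6.2.** *(Coweight $-1$.) $2[\sigma^2]=\operatorname{tr}\sigma^3$.*

*Proof.* Take $[\sigma^2]=u_8\theta$. By (4.1), $\pi_{9,8}$ has exponent 2, so $2\theta$ involves no survivors. The other bars occupying stem 14 in coweight 8 start at $\sigma^2$ and $\kappa$. Lemma 5.3(1) gives $2\theta=\operatorname{tr}\sigma^2$ or $2\theta=\operatorname{tr}(\sigma^2+\kappa)$. Multiply by $u_8$ and use $\sigma\kappa=0$. ∎

**Lemma 6.3.** *(Coweight 1.) The relations in Theorem 6.1 hold.*

*Proof.* The first relation is Lemma 5.3(1) for $y=\eta\kappa$.

We claim that $u_4\sigma'^2=0$ when $u_4$ has weight 0. The class $u_4\sigma'\in\pi_{10,6}$ forgets to zero. So its $J$-component is 0 or $\operatorname{tr}\eta\mu$, where $\mu\in J_9$ is Adams's element. Its $C$-component is divisible by $\rho^4$, by Lemma 5.4.

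Now $\sigma\eta\mu\in J_{17}$, while $u_4\sigma'^2$ lies in $C_{17,9}$. Hence $u_4\sigma'^2=\rho^4z$ for some $z\in C_{21,9}$, and $\rho^8z=0$. If $\rho^4z$ were nonzero, a bar in coweight 9 would start in stems 14 through 17 and reach stem 21. In those stems, the $E_5$-page in coweight 10 contains only the permanent cycle $\sigma\sigma'$. This proves the claim.

Apply Lemma 5.5 with $r=4$, and project to $C$. We obtain $v$ representing $\sigma^2[4]$ with $\eta'v=\rho^4v'$. By (3.3), $Uv'=\bar\sigma$. Take $[\sigma^2]=u_8v$ and $[\bar\sigma]=\rho u_8v'$. Since $\operatorname{tr}\sigma^3=0$ here, (2.1) gives the second relation.

The class $\rho u_8s_9$ differs from $[\bar\sigma]$ at most by $[\nu\bar\sigma]$, which has order 2. So Proposition 5.6 gives $2[\bar\sigma]=-\rho^4u_8t$. Multiplying by $\rho^3$ gives $\operatorname{tr}\nu\bar\sigma$, which proves the third relation. ∎

**Lemma 6.4.** *(Coweight 2.) The relations in Theorem 6.1 hold.*

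*Proof.* Lemma 5.3(2) gives $\rho^3\eta'[\sigma^2]=\operatorname{tr}\eta_4$. All bars occupying stem 19 reach stem 21. So we may choose $[\eta_4]$ with $\rho^2[\eta_4]=\eta'[\sigma^2]$.

The class $\eta'[\eta_4]$ is $\rho$-divisible, because $\eta\sigma^3=0$. So we may choose $[\eta\eta_4]$ with $\rho^2[\eta\eta_4]=\rho\eta'[\eta_4]$. Put $[4\nu_4]=\eta'[\eta\eta_4]$. The first three relations now follow from (2.1).

Lemma 5.3(1) gives $2[4\nu_4]=\rho^2z$ with $Uz=\nu^2\bar\kappa$. The only bar that occupies both stems 24 and 26 is $\nu\bar\kappa\to\nu^2\bar\kappa$. This gives the fourth relation. ∎

**Lemma 6.5.** *(Coweight 3.) $2[\sigma^2]=0$.*

*Proof.* Let $z$ extend $\sigma^2$ over $Q/S^1$. After a periodicity shift, $[\sigma^2]$ is the boundary of $g^*z$, a class on $P_2^7$.

By (3.4), $2z$ is $\eta_4$ on the top cell. By (3.1), this is also the image of $\sigma^2$ under the connecting map of $S^1\to Q\to Q/S^1$. By naturality, $2g^*z$ is the restriction of the transfer of $\sigma^2$ from the cell below. It therefore extends over the infinite stunted projective space, and its boundary is zero. ∎

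**Lemma 6.6.** *(Coweight 5.) $2[\bar\sigma]=2[\nu_4]=0$.*

*Proof.* Take $[\bar\sigma]=u_4s_9$. Then $2[\bar\sigma]=\operatorname{tr}\nu\bar\sigma-\operatorname{tr}Ut$. Both terms vanish, since $\nu\bar\sigma[16]$ and $\eta^2\bar\kappa[16]$ are boundaries.

Take $[\nu_4]=u_4\nu_4$. We have $\eta'\nu_4=\rho z_1$, because $\eta\nu_4=0$. Since $\bar\kappa[2]$ supports a differential, $Uz_1$ is divisible by 2. After changing $z_1$ by a transfer, we obtain $\eta'\nu_4=\rho^2z$.

The class $\eta'$ generates $[P_1,S]$, so it is a unit multiple of the Kahn–Priddy map. Hence it restricts to an odd multiple of $\nu$ on the summand $S^3$ of $P_1^3$. Therefore $Uz=\nu\nu_4=\sigma^3$, and
$$2[\nu_4]=\operatorname{tr}\sigma^3-\rho^3u_4z=0.\qquad∎$$

*Proof of Theorem 1.1.* Parts (1) and (2) were proved in Section 4. Propositions 4.1 and 4.2 give the splitting in part (3) and the summand $J_{s,c}$. Theorem 5.8 gives Table 3. Multiplying the relations of Theorem 6.1 by powers of $\rho$ gives a presentation of each $C_{s,c}$, and hence Table 4.

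For example, $C_{23,7}$ contains the chain generated by $a=[\bar\kappa]$, $b=\rho^2[\eta\bar\kappa]$ and $t=\operatorname{tr}\nu\bar\kappa$. The relations are $2a=t-b$, $4b=4t$ and $8t=0$, which give $(\mathbb Z/8)^2$. The bars on $\sigma^3$, $\nu\bar\sigma$ and $\sigma\eta_4$ contribute $(\mathbb Z/2)^3$. ∎

## 7. Tables

An entry such as $2^2\cdot8$ means $(\mathbb Z/2)^2\oplus\mathbb Z/8$. The symbol $\mathbb Z_2$ denotes the 2-adic integers.

**Table 1.** The summand $\pi_c(P_{c-s})$ of $\pi_{s,c}$, for $s\le c$.

| $s\backslash c$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 0 | $\mathbb Z_2$ | 2 | $\mathbb Z_2$ | 2 | $\mathbb Z_2$ | 2 | $\mathbb Z_2$ | 2 |
| 1 | | $2^2$ | 2 | 4 | 0 | $2^2$ | 2 | 4 |
| 2 | | | $2^2$ | 8 | 0 | 2 | $2^2$ | 8 |
| 3 | | | | $8^2$ | 2 | 4 | $2^2$ | $4\cdot16$ |
| 4 | | | | | 2 | 0 | 2 | 16 |
| 5 | | | | | | 0 | 2 | 16 |
| 6 | | | | | | | $2^2$ | $2\cdot16$ |
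| 7 | | | | | | | | $2\cdot16^2$ |

The map $U$ is onto when $s=c$. For $s<c$, it vanishes on the summand $\pi_c$, and its nonzero images are generated by:

* $2$ for $s=0$ and $c$ even;
* $\eta$ in degree $(1,5)$;
* $\eta^2$ in degrees $(2,5)$ and $(2,6)$;
* $2\nu$ in degrees $(3,5)$ and $(3,7)$;
* $4\nu$ in degree $(3,6)$.

**Table 2.** The groups $J_{s,c}$ for $s\ge2$ and $s>c$, by $s\bmod8$. Here $m=|J_s|$, which is $16,32,16$ for $s=7,15,23$.

| $c\backslash s$ | 7 | 0 | 1 | 2 | 3 | 4, 5, 6 |
|---|---|---|---|---|---|---|
| $-1$ | $m/2$ | 0 | 0 | 0 | 4 | 0 |
| 0 | $\mathbb Z_2\cdot2$ | $\mathbb Z_2\cdot2^2$ | $\mathbb Z_2\cdot2$ | $\mathbb Z_2$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| 1, 5 | $m$ | $2^2$ | $2^4$ | $2^2$ | 8 | 0 |
| 2, 6 | 0 | 0 | 2 | $2^2$ | 2 | 0 |
| 3 | $4\cdot(2m)$ | 8 | 8 | 8 | $8^2$ | 8 |
| 4 | 2 | $2^2$ | 2 | 0 | 0 | 0 |
| 7 | $8\cdot64$ for $s=15$; $16^2$ for $s=23$ | 16 | 16 | 16 | $4\cdot32$ | 16 |

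Their images under $U$ are as follows. Here "top" is the subgroup of order 2 in a cyclic group, and "im $J$" is the image of the $J$-homomorphism.

| $c\backslash s$ | 7 | 0 | 1 | 2 | 3 |
|---|---|---|---|---|---|
| $-1$ | $2J_s$ | 0 | 0 | 0 | $2J_s$ |
| 0 | top | all | all | all | top |
| 1, 5 | $2J_s$ | 0 | all | all | all |
| 2, 6 | 0 | 0 | 0 | all | top |
| 3, 7 | all | all | im $J$ | 0 | all |
| 4 | 0 | all | im $J$ | 0 | 0 |

**Table 3.** The bars of $C_{*,c}$.

* A bar $x\to y$ contributes one factor of 2 to each stem from $|x|$ to $|y|$.
* The map $U$ sends its generator to $y$, up to an odd multiple, and kills all multiples of $\rho$.
* The image of $U$ is therefore spanned by the targets and the survivors.
* A starred target is a survivor in the sense of Section 3.2, because its source has negative weight.

| $c\bmod4$ | $d_1$ | $d_2$ | $d_3$ |
|---|---|---|---|
| 0 | $\nu_4\to2\nu_4\to4\nu_4$, $\bar\kappa\to2\bar\kappa\to4\bar\kappa$ | $\bar\nu\to\nu^3$, $\eta_4\to\eta\eta_4$, $\sigma\eta_4\to\eta\sigma\eta_4$ | $\nu^2\to\bar\nu$, $\sigma^2\to\eta_4$, $\eta\sigma\eta_4\to\nu^2\bar\kappa$ |
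| 1 | $\nu\bar\kappa\to2\nu\bar\kappa\to4\nu\bar\kappa$ | $\bar\nu\to\nu^3$, $\eta_4\to\eta\eta_4$, $\eta\eta_4\to4\nu_4$, $\bar\kappa\to\eta\bar\kappa$, $\eta\bar\kappa\to\eta^2\bar\kappa$ | |
| 2 | as for 0 | $\kappa\to\eta\kappa$, $\eta\bar\kappa\to\eta^2\bar\kappa$, $\eta^2\bar\kappa\to4\nu\bar\kappa$ | |
| 3 | as for 1 | $\kappa\to\eta\kappa$, $\sigma\eta_4\to\eta\sigma\eta_4$ | $\eta\kappa\to\nu\kappa$, $\sigma^3\to\sigma\eta_4$ |

| $c$ | $d_4$ | longer | other sources of bars passing stem 25 | survivors |
|---|---|---|---|---|
| $-1$ | $\nu^2\to\nu^3$, $\bar\kappa\to\nu\bar\kappa$ | $\sigma^2\to\sigma^3$ | $\nu_4,\bar\sigma,\eta\bar\kappa,\eta^2\bar\kappa,\nu\bar\sigma,4\nu\bar\kappa$ | |
| 0 | $\kappa\to\nu\kappa$ | | $\bar\sigma,\nu\bar\sigma,\nu\bar\kappa$ | |
| 1 | $\kappa\to\nu\kappa$, $\nu\kappa\to4\bar\kappa$ | $\nu^3\to\eta\kappa$, $\sigma^2\to\sigma^3$ | $\bar\sigma,\nu\bar\sigma$ | |
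| 2 | $\nu\bar\kappa\to\nu^2\bar\kappa$ | $\sigma^2\to\nu_4$, $\eta_4\to\sigma^3$, $\eta\eta_4\to\sigma\eta_4$, $4\nu_4\to\eta\sigma\eta_4$ | | $\nu^2$ |
| 3 | $\nu\kappa\to4\bar\kappa$, $\nu_4\to\sigma^3$, $\bar\sigma\to\nu\bar\sigma$ | $\sigma^2\to\bar\sigma$ | | $\nu^2,\bar\nu,\nu^3$ |
| 4 | $\bar\sigma\to\nu\bar\sigma$, $4\bar\kappa\to4\nu\bar\kappa$ | $\kappa\to\bar\kappa$, $\eta\kappa\to\eta\bar\kappa$, $\nu\kappa\to\eta^2\bar\kappa$ | | $\nu^2$ |
| 5 | $\nu_4\to\sigma^3$, $\bar\sigma\to\nu\bar\sigma$ | $\nu\kappa\to\nu\bar\kappa$ | $\sigma^3,\sigma\eta_4,\eta\sigma\eta_4$ | |
| 6 | $\nu^2\to\nu^3{}^*$, $\bar\sigma\to\nu\bar\sigma$ | $\bar\nu\to\kappa$ | $4\bar\kappa,\sigma^3,\nu\bar\sigma$ | $\sigma^2$ |
| 7 | $\nu^2\to\nu^3{}^*$, $\bar\kappa\to\nu\bar\kappa$ | | $\eta\bar\kappa,\eta^2\bar\kappa,\nu\bar\sigma,4\nu\bar\kappa$ | $\sigma^2,\eta_4,\eta\eta_4,4\nu_4$ |

**Table 4.** The groups $C_{s,c}$ for $s>c$. They vanish for $s\le2$.

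| $s\backslash c$ | $-1$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|---|
| 3 | 0 | 0 | 0 | 2 | | | | | |
| 4 | 0 | 0 | 0 | 2 | 8 | | | | |
| 5 | 0 | 0 | 0 | 2 | 8 | 2 | | | |
| 6 | 2 | 2 | 0 | 2 | 8 | 4 | 0 | | |
| 7 | 2 | 2 | 0 | 0 | 4 | 2 | 0 | $2^2$ | |
| 8 | 2 | $2^2$ | 2 | 0 | 4 | $2^2$ | 2 | $2\cdot4$ | $2\cdot16$ |
| 9 | 2 | 2 | $2^2$ | 0 | 2 | 2 | 2 | $2\cdot4$ | $2\cdot16$ |
| 10–13 | 0 | 0 | 2 | 0 | 0 | 0 | 0 | $2^2$ | 16 |
| 14 | $2^2$ | $2^2$ | $2\cdot4$ | $2^2$ | $2^2$ | $2^2$ | 0 | $2^3$ | $2\cdot16$ |
| 15 | $2^3$ | $2^2$ | $2\cdot4$ | $2^2$ | $2^3$ | $2\cdot4$ | 0 | 2 | $2^2\cdot8$ |
| 16 | $2^2$ | $2^3$ | $2^3$ | 4 | $2^2$ | $2^2\cdot4$ | 2 | 0 | $2\cdot8$ |
| 17 | $2^2$ | $2^2$ | $2^5$ | 8 | $2\cdot4$ | $2\cdot8$ | $2^3$ | 0 | $2\cdot4$ |
| 18 | $2^2$ | 4 | $2^3$ | $8^2$ | $2^3$ | $4\cdot8$ | $2^3$ | 4 | 2 |
| 19 | $2^3$ | 2 | $2\cdot4$ | 8 | $2^4$ | $2\cdot8$ | $2^3$ | 2 | 0 |
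| 20 | $2^4$ | $2\cdot4$ | $2^2\cdot4$ | $4\cdot8$ | $2^3$ | $2\cdot8^2$ | $2^4$ | $2\cdot8$ | 2 |
| 21 | $2^2\cdot4^2$ | 2 | $2^2\cdot4$ | $2\cdot8$ | $2\cdot4$ | $2\cdot8$ | $2^6$ | $2^4$ | $2\cdot4$ |
| 22 | $2^4\cdot8$ | $2^2$ | $2\cdot4$ | $2^2\cdot4$ | $2^2$ | $2\cdot4$ | $2^4$ | $2^6$ | $2^2\cdot8$ |
| 23 | $2^5\cdot8^2$ | $2^4$ | $4^2$ | $2\cdot8$ | $2^2\cdot4$ | $2^2$ | $4\cdot8$ | $2^4$ | $2^3\cdot8^2$ |
| 24 | $2^4\cdot8$ | $2^5$ | 4 | 4 | 2 | $2^2$ | 8 | $2^3$ | $2^2\cdot8$ |
| 25 | $2^3\cdot8$ | $2^4$ | 4 | 2 | 0 | 2 | 8 | $2^3$ | $2\cdot8$ |
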